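\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cont}{cont}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Uniform primality on the twisted Fermat cubic]{A $p$-adic Proof of Uniform Primality for the Twisted Fermat Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The denominators of the multiples of a rational point on $U^3+V^3=m$, with $m$ cube-free, form an elliptic divisibility sequence. Everest, Phuksuwan and Stevens bounded the number of its prime power terms uniformly. Their proof rests on a primitive divisor theorem and on linear forms in elliptic logarithms. We give a short proof which uses neither, and which shows that at most one term beyond the second is a prime power. We also recover their conditional bound on the index and their theorem on the image of a $3$-isogeny.
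\end{abstract}

\maketitle

\section{Introduction}

It is usually easy to guess how many primes a sequence of integers contains, and very hard to prove the guess. Elliptic divisibility sequences, whose theory goes back to Ward~\cite{ward}, are among the few natural examples where a proof is sometimes possible. The question was raised for them by the Chudnovskys~\cite{chud}. The \emph{primality conjecture} says that each such sequence has finitely many prime terms. The \emph{uniform primality conjecture} asks for a bound independent of the curve and the point, provided the equation is suitably minimal.

Throughout, $m$ is a nonzero cube-free integer and $C$ is the elliptic curve
$$
C: U^3+V^3=mW^3,
$$
with origin $(1:-1:0)$. Negation exchanges $U$ and $V$. Fix a nontorsion point $R\in C(\Q)$, and for $n\ne0$ write
$$
nR=(U_n:V_n:W_n)
$$
in coprime integers with $W_n>0$. Thus $W_n=W_{-n}$ is the denominator of both affine coordinates of $nR$.

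Everest, Miller and Stephens \cite[Theorem 4.1]{ems} proved that $(W_n)$ has finitely many prime terms. Everest, Phuksuwan and Stevens \cite[Theorem 1.1]{eps} then bounded the number of prime power terms uniformly, and bounded their indices under the $ABC$ conjecture. Their count has two deep inputs. One is a primitive divisor theorem of Everest, Ingram and Stevens~\cite{eis}. The other is Ingram's theorem on integral multiples of a point~\cite{ingram}, which combines linear forms in elliptic logarithms with a gap principle. Our purpose is to prove their theorem without these inputs, in the following sharper form.

\begin{theorem}\label{main}
There is at most one index $n>2$ for which $W_n$ is a prime power. In particular, at most three of the terms $W_1,W_2,\dots$ are prime powers. If the $ABC$ conjecture holds in $\Z$, then the index of a prime power term is bounded by an absolute constant.
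\end{theorem}

The primitive divisor theorem is replaced by the fact that a unit of $\Z[\omega]$ has cube $\pm1$, where $\omega=e^{2\pi i/3}$. Ingram's theorem is replaced by the fact that a certain $p$-adic power series has at most two zeros. The count needs no height estimates and no machine computation.

The second theorem of \cite{eps} concerns the curve
$$
C': ab(a+b)=mc^3,
$$
with origin $(1:-1:0)$, and the classical $3$-isogeny $\tau:C'\to C$ (see \cite{er}), given by
\begin{gather*}
\tau(a:b:c)=(f:g:3cq),\qquad q=a^2+ab+b^2,\\
f=a^3+6a^2b+3ab^2-b^3,\qquad g=-a^3+3a^2b+6ab^2+b^3.
\end{gather*}
It follows quickly from the same ideas.

\begin{theorem}\label{isog}
If $R\in\tau(C'(\Q))$, then no term $W_n$ with $n>1$ is a prime power. Moreover, the indices $n$ for which $W_n$ has at most two distinct prime divisors are bounded by an absolute constant.
\end{theorem}

Section~\ref{sharp} discusses the strength of these statements and the origins of the method. Section~\ref{factor} factorizes $W_n$, and the last two sections prove the theorems in turn.

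\section{Sharper still?}\label{sharp}

\subsection{With the isogeny}
The condition $n>1$ in Theorem~\ref{isog} is needed: for $m=20$ we have $\tau(4:1:1)=(19:1:7)$, so $W_1$ can be prime. The proof in \cite{eps} solves Thue equations for small $n$ and computes Mordell--Weil groups for $m\le353$. Both calculations are avoided here.

\subsection{Without the isogeny}
If $m\not\equiv\pm2\pmod 9$, then $U_1\not\equiv V_1\pmod 3$, and our proof shows that at most one index $n>1$ gives a prime power. Phuksuwan~\cite{thesis} obtained this under further hypotheses. It is best possible: for $m=9$ and $R=(2:1:1)$ we have $W_2=7$, which is therefore the only prime power in its sequence.

Our method counts the exceptional index but does not locate it. As in \cite{eps}, the bound on its size remains conditional.

\subsection{Debts}
The plan of finding two coprime factors of $W_n$ comes from \cite{ems,eps}, and our use of the $ABC$ conjecture adapts that of \cite{eps}. Ingram's method has been refined by Stange~\cite{stange} and by Ghadermarzi~\cite{ghad}. The latter combines it with height estimates and computation to show that a nontorsion point $P$ on a quasi-minimal Mordell curve has at most three integral multiples $nP$ with $n>1$.

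We use Skolem's $p$-adic method instead. Equation~\eqref{padic} below is in essence the local decomposition of a $p$-adic height. Counting integral points by such equations is the quadratic Chabauty method of Kim~\cite{kim} and Balakrishnan, Besser and M\"uller~\cite{bbm}; see also Bianchi~\cite{bianchi}. Division polynomials have been studied through $p$-adic sigma functions by Silverman~\cite{silp} and by Katagiri and Kobayashi~\cite{kk}. None of that theory is needed here, because we choose $p$ to divide $U_1V_1$. All the relevant multiples of $R$ then lie near one point of order three, where a single explicit series serves for every $m$.

The forms in Lemma~\ref{forms} are classical; a recent account is in \cite[Section 5]{raghava}. The proof of Lemma~\ref{cancel} is a version of Tate's doubling argument for canonical heights.

\section{Factorizing the terms}\label{factor}

Write $R=(u:v:w)$ for $(U_1:V_1:W_1)$. Since $m$ is cube-free, $U_n$ and $V_n$ are coprime. Points with $UV=0$ or $U=\pm V$ are torsion, so $|U_nV_n|>1$. We use the classical formulae, for $Q=(U:V:W)$,
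\begin{align}
-2Q&=\bigl(U(U^3+2V^3):-V(2U^3+V^3):W(U^3-V^3)\bigr),\label{double}\\
3Q&=\tau(U^3:V^3:UVW).\label{triple}
\end{align}

\subsection{Multiplication in two variables}
Over $\C$ we may rescale $W$ so that $m=1$. Let $\wp$ and $\sigma$ be the Weierstrass functions of the lattice $\Lambda=\omega\Lambda$ for which $\wp'^2=4\wp^3-\frac1{27}$, and put $s=(1+3\wp')/2$. Then
$$
\zeta\longmapsto\bigl(1-s(\zeta):s(\zeta):3\wp(\zeta)\bigr)
$$
is a group isomorphism from $\C/\Lambda$ to $C(\C)$. Recall that $(\log\sigma)''=-\wp$ and that $\psi_n(\zeta)=\sigma(n\zeta)/\sigma(\zeta)^{n^2}$ is an elliptic function.

\begin{lemma}\label{forms}
Let $n\equiv1\pmod3$. There is a unique pair $\Phi_n=(F_n,G_n)$ of coprime forms of degree $n^2$ in $X,Y$ which satisfies $\Phi_n(1,0)=(1,0)$ and carries the ratio $(U:V)$ of each point $Q$ to that of $nQ$. Its coefficients are rational and independent of $m$. Moreover:
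\begin{itemize}
\item[(a)] $\Phi_n\circ\Phi_{-2}=\Phi_{-2}\circ\Phi_n$;
\item[(b)] $F_n(X,\omega Y)=F_n(X,Y)$ and $G_n(X,\omega Y)=\omega G_n(X,Y)$;
\item[(c)] $F_n+G_n=(X+Y)\Psi_n^3$ for a rational form $\Psi_n$ with $\Psi_n(1,0)=1$, and $\Psi_n(1-s,s)$ is a constant multiple of $\psi_n$.
\end{itemize}
\end{lemma}

\begin{proof}
An elliptic function which has poles only on $\Lambda$ and is invariant under $\zeta\mapsto\omega\zeta$ lies in $\C[\wp^3,\wp']=\C[s]$. Its degree in $s$ is one third of the order of its pole. This applies to
$$
\psi_n(\zeta),\qquad \psi_n(\zeta)^3\bigl(1-s(n\zeta)\bigr),\qquad \psi_n(\zeta)^3s(n\zeta),
$$
whose poles have orders $n^2-1$, $3n^2$ and $3n^2$. The last two have sum $\psi_n^3$. They have no common zero, because the zeros of $\psi_n^3$ are exactly cancelled by the poles of $s(n\zeta)$. Homogenizing these three polynomials, with $(X,Y)=(1-s,s)$, gives $\Psi_n$, $F_n$ and $G_n$ up to constants.

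The flex $(1:0:1)$ has order three and so is fixed by $n$. We may therefore scale so that $\Phi_n(1,0)=(1,0)$ and $\Psi_n(1,0)=1$. The forms are then unique, and hence rational, since the group law is defined over $\Q$. Uniqueness also gives (a). Finally, the map $(U:V:W)\mapsto(U:\omega V:W)$ sends the origin to a flex, so it is a group automorphism followed by a translation of order three. It therefore commutes with multiplication by $n$, and uniqueness gives (b).
\end{proof}

\subsection{Cancellation}
The common factor of $F_n(u,v)$ and $G_n(u,v)$ can be read off from the case $n=-2$. We allow polynomial arguments, since this yields the integrality of $\Phi_n$ as well.

Write a nonzero $\xi\in\Q[t]^2$ as $\cont(\xi)\cdot(a,b)$, where $\cont(\xi)$ is a positive rational number and $a,b\in\Z[t]$ are not both divisible by any prime number. Put $e(\xi)=1$ if $a\equiv b\pmod3$ and $e(\xi)=0$ otherwise, and define
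$$
\kappa(\xi)=3^{e(\xi)}\cont(\xi)^4.
$$

\begin{lemma}\label{cancel}
For all $n\equiv1\pmod 3$ we have $\kappa(\Phi_n\xi)=\kappa(\xi)^{n^2}$.
\end{lemma}

\begin{proof}
The ratio $\rho_n(\xi)=\kappa(\Phi_n\xi)/\kappa(\xi)^{n^2}$ is unchanged by scaling $\xi$, so take $\xi=(a,b)$ of content $1$. By \eqref{double},
$$
\Phi_{-2}\xi=\bigl(a(a^3+2b^3),\,-b(2a^3+b^3)\bigr).
$$
This is nonzero modulo every prime other than $3$. If $e(\xi)=0$, it is congruent to $(a-b)^3(a,b)$ modulo $3$. If $e(\xi)=1$, it is congruent to $(3a^4,-3a^4)$ modulo $9$. In both cases
\begin{equation}\label{two}
\cont(\Phi_{-2}\xi)=3^{e(\xi)}\quad\mbox{and}\quad e(\Phi_{-2}\xi)=0,
\end{equation}
so $\rho_{-2}=1$.

Now fix $n$, and choose $N>0$ so that $N\Phi_n$ has integer coefficients. The content of $N\Phi_n\xi$ divides the resultant of $NF_n$ and $NG_n$, by Gauss's lemma. Hence $\rho_n$ takes only finitely many values. By Lemma~\ref{forms}(a) and the case just proved, $\rho_n(\Phi_{-2}\xi)=\rho_n(\xi)^4$. A finite set of positive numbers which is closed under taking fourth powers contains only~$1$.
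\end{proof}

Taking $\xi=(1,t)$ shows that $F_n$ and $G_n$ have integer coefficients. By Gauss's lemma, so does $\Psi_n$.

Put $e=e(u,v)$, and call an integer $n$ \emph{admissible} if $n\equiv1\pmod3$ and either $e=0$ or $n$ is odd. For such $n$, taking $\xi=(u,v)$ and comparing exponents modulo $4$ gives
\begin{equation}\label{exact}
\Phi_n(u,v)=\pm d_n^3\,(U_n,V_n),\qquad\mbox{where } d_n=3^{e(n^2-1)/12}\in\Z.
\end{equation}

\subsection{Two coprime factors}

\begin{proposition}\label{split}
Let $n$ be admissible. Then $W_n=wA_nB_n$, where $A_n$ and $B_n=|\Psi_n(u,v)|/d_n$ are positive integers satisfying
$$
|U_n+V_n|=|u+v|\,B_n^3,\qquad U_n^2-U_nV_n+V_n^2=(u^2-uv+v^2)A_n^3.
$$
The factor $A_n$ is coprime to $3B_n$, and $A_n>1$ unless $n=1$.
\end{proposition}

\begin{proof}
By \eqref{exact} and Lemma~\ref{forms}(b),(c), for $j=0,1,2$ we have
$$
\pm(U_n+\omega^jV_n)=(u+\omega^jv)\beta_j^3,\qquad\beta_j=\Psi_n(u,\omega^jv)/d_n.
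$$
If $d_n>1$, then $u+\omega^jv\equiv2u\pmod{1-\omega}$ is coprime to $3$. So $\beta_j\in\Z[\omega]$ in all cases. Put $A_n=\beta_1\beta_2=|\beta_1|^2$ and note that $B_n=|\beta_0|$. The two displayed identities of the statement follow, and their product gives $W_n=wA_nB_n$.

As $U_n$ and $V_n$ are coprime, $(U_n+V_n)^2-3U_nV_n$ is not divisible by $9$ and shares no prime other than $3$ with $U_n+V_n$. Hence $A_n$ is coprime to $3B_n$.

If $A_n=1$, then $\beta_1$ is a unit, so $\beta_1^3=\pm1$. Then $U_n+\omega V_n=\pm(u+\omega v)$, which means that $nR=R$ and $n=1$.
\end{proof}

The remaining indices are handled with the help of $\tau$.

\begin{lemma}\label{tau}
Suppose $(U:V:W)=\tau(a:b:c)$ is a nontorsion rational point, where both triples consist of coprime integers and $W>0$. There is an integer $A>1$, coprime to $3c$, such that
$$
(W,\,|U+V|)=(|c|A,\,|mc^3|)\quad\mbox{or}\quad(3|c|A,\,9|mc^3|).
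$$
In particular, $W$ is a prime power only if $c=\pm1$ and the first alternative holds.
\end{lemma}

\begin{proof}
Since $m$ is cube-free, $a$ and $b$ are coprime. Hence $f$ and $q$ are both coprime to $ab(a+b)=mc^3$. We have
$$
f+g=9ab(a+b),\qquad f-g=(a-b)(2a+b)(a+2b),
$$
so $\gcd(f,g)$ divides $9$. Also $f\equiv(a-b)^3\pmod3$ and $q=(a-b)^2+3ab$.

If $a\equiv b\pmod3$, then $\gcd(f,g)=9$ and the first alternative holds with $A=q/3$. Otherwise $\gcd(f,g)=1$ and the second holds with $A=q$. In both cases $3\nmid A$. Finally, $q=1$ forces $f=-g$ and $q=3$ forces $f=g$, and these give torsion points. So $A>1$.
\end{proof}

\begin{corollary}\label{principle}
Suppose $n>1$ and $W_n$ is a prime power. Then either one of $\pm n$ is admissible and has $B_{\pm n}=1$, or else $e=1$, $n=2$ and $3\mid W_2$.
\end{corollary}

\begin{proof}
The case $n=3k$ is excluded by \eqref{triple} and Lemma~\ref{tau}, since $|U_kV_kW_k|>1$. If one of $\pm n$ is admissible, apply Proposition~\ref{split}.

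Otherwise $e=1$ and $n=2k$ with $3\nmid k$. By \eqref{double} and \eqref{two}, $W_2=w|u^3-v^3|/3$ is divisible by $3$, and $e(U_2,V_2)=0$. So one of $\pm k$ is admissible for the point $2R$. If $k>1$, Proposition~\ref{split} applied to $2R$ shows that $W_n$ is divisible both by $W_2$ and by a prime other than $3$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We show that, for a suitable prime $p$, the $p$-adic logarithm of $B_n$ is a power series in $n$ which is close to a quadratic polynomial. Its zeros are counted by Strassmann's theorem \cite[Chapter 4]{cassels}. This says that a nonzero series $\sum\alpha_k\nu^k$ over $\Q_p$, with $\alpha_k\to0$, has at most $N$ zeros in $\Z_p$, where $N$ is the last index at which $|\alpha_k|_p$ is maximal.

Let $\zeta_0$ correspond to the flex $(1:0:1)$, and write
$$
x(z)=3\wp(\zeta_0+z)=\sum_{k\ge0}x_k\frac{z^k}{k!}.
$$
Then $x_0=1$, $x_1=-1$ and $x''=2x^2$, so the $x_k$ are the integers given by
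\begin{equation}\label{rec}
x_{k+2}=2\sum_{i=0}^k\binom ki x_ix_{k-i}.
\end{equation}
We need two series with rational coefficients,
$$
S(z)=s(\zeta_0+z)=z+\sum_{k\ge2}\frac{x_{k+1}}2\,\frac{z^k}{k!},\qquad
L(z)=z-\sum_{k\ge2}x_{k-2}\frac{z^k}{k!}.
$$

\begin{lemma}\label{series}
{\rm(a)} For $n\equiv1\pmod3$ we have, as formal power series,
$$
3\log\Psi_n\bigl(1-S(z),S(z)\bigr)=L(nz)-n^2L(z).
$$
{\rm(b)} For every prime $p$, the coefficients of $S(pz)$ in degrees $k\ge2$, and those of $L(pz)$ in degrees $k\ge3$, lie in $p^2\Z_p$ and tend to zero.
\end{lemma}

\begin{proof}
(a) Both sides vanish at $z=0$. By Lemma~\ref{forms}(c) and the congruence $n\zeta_0\equiv\zeta_0\pmod\Lambda$, both have second derivative $n^2x(z)-n^2x(nz)$. It remains to compare the linear terms. At $(1-S,S)$ we have $F_n=1-n^2z+O(z^2)$ by Lemma~\ref{forms}(b), while
$$
G_n/F_n=S(nz)/(1-S(nz))=nz+O(z^2).
$$
So $\Psi_n^3=F_n+G_n=1+(n-n^2)z+O(z^2)$, as required.

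(b) Recall that $\ord_p(k!)\le(k-1)/(p-1)$. For odd $p$ this gives $\ord_p(p^k/k!)\ge(k+1)/2$, which suffices.

For $p=2$ it gives $\ord_2(2^k/k!)\ge1$. When $k\ge1$, the terms $i$ and $k-i$ of \eqref{rec} pair off, and any central binomial coefficient is even. So $x_{k+2}$ is $4$ times an integer combination of the products $x_ix_{k-i}$. Starting from $x_0=1$, $x_1=-1$, $x_2=2$, induction gives $\ord_2(x_k)\ge\frac23(k-1)$. The $k$th coefficients of $S(2z)$ and $L(2z)$ thus have orders at least $2k/3$ and $2k/3-1$ respectively. This leaves only the cubic coefficient of $L(2z)$, which is $4/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the number of terms]
By Corollary~\ref{principle}, it is enough to show that $B_n=1$ for at most one admissible $n\ne1$.

Since $|uv|>1$, some prime $p$ divides $uv$. Replacing $R$ by $-R$ does not change $B_n$, so assume $p\mid v$. By Lemma~\ref{series}(b) and Hensel's lemma, $S$ maps $p\Z_p$ onto itself. Choose $z_0\in p\Z_p$ with $S(z_0)=v/(u+v)$, and note that $z_0\ne0$. For admissible $n$, homogeneity gives
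$$
\Psi_n\bigl(1-S(z_0),S(z_0)\bigr)^3=\frac{\Psi_n(u,v)^3}{(u+v)^{n^2-1}}
=\pm\frac{3^{e(n^2-1)/4}B_n^3}{(u+v)^{n^2-1}}.
$$

Since $\Psi_n$ has integer coefficients, $\Psi_n(1-S(pz),S(pz))-1$ is a series whose coefficients lie in $p\Z_p$ and tend to zero. The logarithmic series in Lemma~\ref{series}(a) therefore converges uniformly for $z\in p\Z_p$, and the identity may be evaluated at $z_0$. Let $\log_p$ be the $p$-adic logarithm, extended to a homomorphism on $\Q_p^*$, and put $\gamma=\frac e4\log_p3-\log_p(u+v)$. We obtain
\begin{equation}\label{padic}
3\log_pB_n=L(nz_0)-\bigl(L(z_0)+\gamma\bigr)n^2+\gamma .
\end{equation}

Regard the right-hand side as a power series in $n$. Its linear coefficient is $z_0$. By Lemma~\ref{series}(b), the coefficients in degrees $k\ge3$ tend to zero and have absolute value at most
$$
p^{-2}|z_0/p|_p^k<|z_0|_p.
$$
Whatever its constant and quadratic coefficients may be, Strassmann's theorem allows this series at most two zeros in $\Z_p$. Every admissible $n$ with $B_n=1$ is a zero, and one of these is $n=1$.
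\end{proof}

For the bound on the index we need a standard property of heights. Put $H_n=\max(|U_n|,|V_n|)$, so that $H_n\ge2$.

\begin{lemma}\label{height}
For each $K>0$, the inequality $H_n\le KH_1^K$ bounds $|n|$ in terms of $K$ alone.
\end{lemma}

\begin{proof}
The map $(U:V:W)\mapsto(U:V:m^{1/3}W)$ embeds $C(\Q)$ among the points of degree at most $3$ on the fixed curve $X^3+Y^3=Z^3$. Let $\hat h$ be the canonical height on that curve. The function $(X-Y)^2/(X+Y)^2$ is even and has degree $6$, so \cite[Theorem VIII.9.3]{aec} gives
$$
\log H_n=3\hat h(nR)+O(1)=3n^2\hat h(R)+O(1),
$$
with an absolute implied constant. Hence $(n^2-K)\hat h(R)$ is bounded above in terms of $K$. By Northcott's theorem, $\hat h$ has a positive lower bound on nontorsion points of degree at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the index]
By Corollary~\ref{principle}, we may assume that $n$ is admissible and $B_n=1$. Proposition~\ref{split} gives
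$$
3(U_n-V_n)^2+(u+v)^2=4(U_n^2-U_nV_n+V_n^2)=4(u^2-uv+v^2)A_n^3.
$$
The two summands on the left are positive, and their greatest common divisor divides $12$. Their sum is at least $3H_n^2$, and $A_n^3\le3H_n^2$. The product of the primes dividing either summand or the sum is at most
$$
6\,|U_n-V_n|\,|u+v|\,(u^2-uv+v^2)A_n\ll H_n^{5/3}H_1^3.
$$
The $ABC$ conjecture with exponent $11/10$ now gives $H_n^2\ll H_n^{11/6}H_1^{33/10}$, so $H_n\ll H_1^{20}$. All the implied constants are absolute, and Lemma~\ref{height} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{isog}}

Let $R=\tau(R')$, and write $nR'=(a_n:b_n:c_n)$ in coprime integers. Then $a_n$, $b_n$ and $a_n+b_n$ are pairwise coprime. We use the classical descent relation
\begin{equation}\label{descent}
a_n/b_n\equiv(a_1/b_1)^n\pmod{\Q^{*3}}.
\end{equation}
To see it, take three nontorsion rational points of $C'$ with sum zero. If the line through them contains $(0:0:1)$, their values of $t=a/b$ are equal. Otherwise the line is $c=\lambda a+\mu b$, with $\lambda\ne0$ because $(1:0:0)$ is a torsion point, and the values are the roots of $t(t+1)=m(\lambda t+\mu)^3$. In both cases their product is a cube. Negation inverts $t$, so \eqref{descent} follows by induction.

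\begin{proof}[Proof of Theorem \ref{isog}]
Suppose $n>1$ and $W_n$ is a prime power. By Lemma~\ref{tau}, we have $c_n=\pm1$, $3\nmid W_n$ and $|U_n+V_n|=|m|$. By Corollary~\ref{principle}, after changing the sign of $n$ if necessary, $n\equiv1\pmod3$ and $|u+v|=|U_n+V_n|=|m|$. Lemma~\ref{tau} applied to $R$ now gives $c_1=\pm1$, so
$$
|a_nb_n(a_n+b_n)|=|m|=|a_1b_1(a_1+b_1)|.
$$

Let $\ell$ be a prime with $\ord_\ell(m)=k\in\{1,2\}$. Then $\ord_\ell(a_n/b_n)$ is $k$, $-k$ or $0$ according as $\ell$ divides $a_n$, $b_n$ or $a_n+b_n$, and likewise for the index $1$. These three values are distinct modulo $3$, so by \eqref{descent} the same case occurs for $n$ as for $1$. Hence
$$
|a_n|=|a_1|,\qquad|b_n|=|b_1|,\qquad|a_n+b_n|=|a_1+b_1|.
$$
It follows that $(a_n,b_n)=\pm(a_1,b_1)$. Thus $nR'=R'$, which is a contradiction.

Finally, suppose $W_n$ has at most two distinct prime divisors. By Lemma~\ref{tau}, $c_n$ has at most one. So two of $a_n$, $b_n$, $a_n+b_n$ are coprime to $c_n$, and they divide $m$. Therefore
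$$
\max(|a_n|,|b_n|)\le2|m|\le4H_1^3.
$$
The formula for $\tau$ gives $H_n\ll H_1^9$, and Lemma~\ref{height} bounds $n$.
\end{proof}

\end{document}
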